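\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Tc}{{\mathcal T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Nonlocal equations with sign-changing velocities]{Generic Global Well-Posedness for Nonlocal Hamilton-Jacobi Equations with Sign-Changing Velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fronts moving with a nonlocal, non-monotone velocity, as in dislocation dynamics and in the sharp interface limit of the FitzHugh-Nagumo system. Global uniqueness was known when the velocity keeps one sign. Without any sign condition, and in every dimension, we prove that uniqueness can only be lost at a critical point of the front where the velocity vanishes. We then show that, for each $C^2$ initial front, no such point occurs for an open and dense set of external fields. For these fields the weak solution is unique, does not fatten and is Lipschitz stable, through all changes of topology. One ingredient is that the nonconvex eikonal equation has subanalytic solutions for a dense class of velocities. An example shows that exceptional data exist for the FitzHugh-Nagumo system.
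\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{nl}
u_t=c[\1_{\{u\ge0\}}](x,t)\,|Du|\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0 .
\end{equation}
It describes a front $\{u(\cdot,t)=0\}$ whose normal velocity depends on the whole region it encloses. We have two models in mind. In dislocation dynamics, $c[\chi]=c_0*\chi+c_1$, where $c_0$ is an elastic kernel and $c_1$ the applied stress. In the FitzHugh-Nagumo system, the velocity is a function of an inhibitor $v$, which solves a heat equation with a source depending on $\chi$. In general neither model preserves inclusions between sets, so the comparison principle gives no uniqueness.

Global weak solutions were constructed by Giga, Goto and Ishii \cite{ggi} and by Soravia and Souganidis \cite{ss} for the second model, and by Barles, Cardaliaguet, Ley and Monneau \cite{bclmn} for the first; see also \cite{bclm2}. Apart from monotone problems, the uniqueness results are of two kinds. Those of Alvarez, Hoch, Le Bouar and Monneau \cite{ahlm} and of Barles, Ley and Mitake \cite{blm} hold for a short time. Those of Alvarez, Cardaliaguet and Monneau \cite{acm}, of Barles and Ley \cite{bl} and of Barles, Cardaliaguet, Ley and Monteillet \cite{bclm} are global, but require a velocity of one sign. The last paper, which contains the global result for the FitzHugh-Nagumo system, is our starting point. One-dimensional systems with a non-diffusing inhibitor are studied in \cite{cg,cnw}.

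The sign condition leaves out much of what these models are meant to describe. The excited region of a pulse or of a spiral wave advances at its front and recedes at its back, and a dislocation under cyclic loading moves both ways. Yet the condition cannot simply be deleted. A change of sign can fatten the front \cite{bss}, and this produces infinitely many weak solutions of the dislocation equation \cite{bclmn}. Two questions remain: what exactly causes the loss of uniqueness, and is it the rule or the exception? For a local equation, all but countably many level sets of $u$ have measure zero. This says nothing about \eqref{nl}, where each choice of level generates its own velocity and the resulting fronts are not ordered.

We answer both questions. Call a point \emph{degenerate} if $u=0$ and $c=0$ there, and if $0$ belongs to the generalized spatial gradient of $u$. A collision at zero speed is the typical example. Theorem~\ref{thA} states that a weak solution with a continuous velocity and no degenerate point is the only weak solution, and is Lipschitz stable. Our main result, Theorem~\ref{thB}, states that for each $C^2$ initial front such a solution exists on the whole of $[0,T]$ for an \emph{open and dense} set of external fields. The field is the applied stress in the first model, and may be taken to be the applied current in the second. There is no restriction on $N$, on $T$, or on the size and sign of the interaction.

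Generic uniqueness is a classical theme for ordinary differential equations \cite{ly}, where the whole nonlinearity is perturbed and one obtains a residual set. Here the nonlocal law is fixed. We stress that the field is a function of $x$ and $t$, measured in a norm which is $C^1$ in space. We do not prove uniqueness for generic initial data with a frozen field, and we do not treat curvature terms.

As in \cite{bl,bclm}, uniqueness follows from a bound on the volume of $\{|u(\cdot,t)|\le\delta\}$. The work therefore lies in the local equation
\begin{equation}\label{eik}
u_t=c(x,t)|Du|\quad\text{in }\R^N\times(0,T),
\end{equation}
whose Hamiltonian is convex in one region and concave in another. We establish three facts about it. First, the absence of degenerate points implies the volume bound at all scales and, under a mild condition, survives perturbations of $c$. Second, for a dense class of analytic velocities the solution is subanalytic, so that a Sard theorem removes the degenerate points. Tr\'elat \cite{trelat} proved subanalyticity for convex Hamiltonians coming from control problems. In our case the reason is that $c$ changes sign a bounded number of times along any path with $|y'|\le|c|$, which makes $u$ the value of a game with finitely many moves. Third, a porosity argument shows that $\1_{\{u\ge0\}}$ is continuous in time with values in $L^1$, even for rough velocities. This lets us build approximate solutions of \eqref{nl} without any perimeter estimate.

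Section~\ref{sec:main} contains the definitions and the main results. Sections~\ref{sec:dis} and~\ref{sec:fhn} apply them to the two models, and the latter also gives a counterexample. Section~\ref{sec:proofs} deduces the main results from the three facts above, which are proved in Section~\ref{sec:eik}.

\medskip
\noindent\textbf{Notation.} We set $Q=\R^N\times[0,T]$, and neighborhoods are relative to $Q$. Open and closed balls are $B(x,r)$ and $\bar B(x,r)$, $\Lc^N$ is the Lebesgue measure, $|\cdot|_\infty$ is the supremum norm and $G$ is the heat kernel. The class $\Vc_L$ consists of the measurable functions $c$ on $Q$ which are bounded by $L$ and $L$-Lipschitz in $x$. For $c\in\Vc_L$, we write $u[c]$ for the $L^1$-viscosity solution of \eqref{eik} with datum $u_0$, and $\chi[c]=\1_{\{u[c]\ge0\}}$.

\section{Weak solutions and main results}\label{sec:main}

A \emph{phase} is a Borel function $\chi:Q\to[0,1]$ with bounded support. External fields belong to the Banach space $X$ of functions $f$ such that $f$ and $Df$ are bounded and continuous on $Q$, with $\|f\|_X=|f|_\infty+|Df|_\infty$. The velocity in \eqref{nl} has the form
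\[
c_f[\chi]=\Phi(b[\chi]+f).
\]
The reader may think of $\Phi(r)=r$. We use the following assumptions.

\medskip
\noindent{\bf (H0)} $u_0$ is Lipschitz and equals $-1$ outside $B(0,R_0)$. Each zero of $u_0$ has a neighborhood in which $e\cdot Du_0\ge\eta$ a.e., for some unit vector $e$ and some $\eta>0$.

\medskip
\noindent{\bf (H1)} $\Phi\in C^1(\R)$, and $\Phi'$ is bounded and never zero. There is $L_0$ such that $b[\chi]\in\Vc_{L_0}$ for every phase $\chi$.

\medskip
\noindent{\bf (H2)} For all phases $\chi,\chi'$ and all $(x,t)\in Q$,
\[
|b[\chi]-b[\chi']|(x,t)\le L_0\,|(\chi-\chi')(\cdot,t)|_{L^1}+L_0\int_0^t\!\!\int_{\R^N}G(x-y,t-s)|\chi-\chi'|(y,s)\,dy\,ds .
\]

\noindent{\bf (H3)} If a phase $\chi$ belongs to $C([0,T];L^1(\R^N))$, then $b[\chi]\in X$. If $\chi_n\to\chi$ in this space, then $Db[\chi_n]\to Db[\chi]$ locally uniformly.

\medskip
By (H2), $b[\chi](\cdot,t)$ depends only on the values of $\chi$ up to time $t$.

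\begin{definition}[\cite{ggi,ss,bclmn}]
A weak solution of \eqref{nl} is a pair $(u,\chi)$, where $\chi$ is a phase, $u=u[c]$ with $c=c_f[\chi]$, and $\1_{\{u>0\}}\le\chi\le\1_{\{u\ge0\}}$. We call $c$ its velocity.
\end{definition}

Solutions whose phases agree a.e.\ are identified. We may thus require the inequalities on $\chi$ everywhere.

\begin{definition}
Let $c\in\Vc_L$ be continuous and let $u$ be a Lipschitz solution of \eqref{eik}. We say that $u$ is monotone at $(x,t)$ if $e\cdot Du\ge\eta$ a.e.\ in a neighborhood of $(x,t)$, for some unit vector $e\in\R^N$ and some $\eta>0$. The point $(x,t)$ is degenerate if $u(x,t)=c(x,t)=0$ and $u$ is not monotone at $(x,t)$. A weak solution of \eqref{nl} is regular if its velocity is continuous and it has no degenerate point.
\end{definition}

Nothing is asked where $c\ne0$. A regular solution may therefore merge, split, or lose components.

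\begin{theorem}\label{thA}
Assume {\rm(H0)--(H2)}, let $f\in X$ and let $(u,\chi)$ be a regular solution of \eqref{nl}. Then it is the only weak solution. The set $\{u=0\}$ is locally a Lipschitz graph in space-time, and $\Lc^N(\{u(\cdot,t)=0\})=0$ for every $t$. Moreover, there is $C>0$ such that any weak solution $(u',\chi')$ with data $(u_0',f')$ satisfies
\begin{equation}\label{stab}
|u-u'|_\infty+\sup_{t\le T}|(\chi-\chi')(\cdot,t)|_{L^1}\le C\big(|u_0-u_0'|_\infty+|f-f'|_\infty\big),
\end{equation}
provided the right-hand side is at most $1/2$.
\end{theorem}

\begin{theorem}\label{thB}
Assume {\rm(H0)--(H3)} and that $u_0$ is $C^2$ near $\{u_0=0\}$. There is an open and dense set $\mathcal G\subset X$ such that \eqref{nl} has a regular solution on $[0,T]$ for every $f\in\mathcal G$. In particular, for $f\in\mathcal G$ there is exactly one weak solution, and it has all the properties listed in Theorem~\ref{thA}.
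\end{theorem}

\section{First model: dislocation dynamics}\label{sec:dis}

Here the velocity is
\begin{equation}\label{cdis}
c[\chi](x,t)=\big(c_0(\cdot,t)*\chi(\cdot,t)\big)(x)+c_1(x,t),
\end{equation}
and we assume

\medskip
\noindent{\bf (H4)} $c_0$ is continuous on $Q$, and $c_0(\cdot,t)$ is bounded in $W^{1,1}(\R^N)\cap W^{1,\infty}(\R^N)$ uniformly in $t$.

\begin{theorem}
Assume {\rm(H4)} and let $u_0$ be as in Theorem~\ref{thB}. For all $c_1$ in an open and dense subset of $X$, problem \eqref{nl}, \eqref{cdis} has a unique weak solution on $[0,T]$. This solution is regular and satisfies \eqref{stab}.
\end{theorem}

\begin{proof}
Take $\Phi(r)=r$, $b[\chi]=c_0*\chi$ and $f=c_1$. The $W^{1,1}$ bound gives (H1). The $W^{1,\infty}$ bound gives (H2) and the convergence in (H3). The maps $t\mapsto c_0(\cdot,t)$ and $t\mapsto Dc_0(\cdot,t)$ are weak-$*$ continuous in $L^\infty$. If $\chi\in C([0,T];L^1)$, the map $(x,t)\mapsto\chi(x-\cdot,t)$ is continuous in $L^1$. Hence $b[\chi]\in X$, and Theorem~\ref{thB} applies.
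\end{proof}

\section{Second model: the FitzHugh-Nagumo system}\label{sec:fhn}

For a phase $\chi$, let $v=v[\chi]$ be the bounded solution of
\begin{equation}\label{heat}
v_t-\Delta v=g^+(v)\chi+g^-(v)(1-\chi)\quad\text{in }\R^N\times(0,T),\qquad v(\cdot,0)=v_0 .
\end{equation}
The system studied in \cite{ggi,ss,bclm} is \eqref{nl} with $c[\chi]=\alpha(v[\chi])$. We assume

\medskip
\noindent{\bf (H5)} $\alpha$ is Lipschitz, $g^\pm$ are bounded and Lipschitz, and $v_0\in C^1(\R^N)\cap W^{1,\infty}(\R^N)$.

\medskip
In the underlying reaction-diffusion system, a current $I(x,t)$ applied to the activator turns the velocity into $\alpha(v-I)$.

\subsection{Uniqueness}

\begin{theorem}\label{thF}
Assume {\rm(H0)} and {\rm(H5)}.
\begin{itemize}
\item[(i)] Given a weak solution for the velocity $\alpha(v)$, every other weak solution agrees with it up to the first time at which it has a degenerate point.
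\item[(ii)] Suppose also that $\alpha\in C^1$ and that $u_0$ is $C^2$ near $\{u_0=0\}$. For all $f$ in an open and dense subset of $X$, the system with velocity $\alpha(v)+f$ has a unique weak solution on $[0,T]$, which is regular and satisfies \eqref{stab}. If $\alpha'$ never vanishes, the same holds for the velocity $\alpha(v-I)$ and an open and dense set of currents $I\in X$.
\end{itemize}
\end{theorem}

When $\alpha>0$, as in \cite{bclm}, there is no degenerate point and (i) gives global uniqueness.

\begin{proof}
By Duhamel's formula, $v[\chi]$ is continuous, and $v[\chi]$ and $Dv[\chi]$ are bounded independently of $\chi$ (see \cite[Lemma 4.2]{bclm}). Let $h[\chi]$ be the right-hand side of \eqref{heat}. For some $K$ we have $|h[\chi]-h[\chi']|\le K|v[\chi]-v[\chi']|+K|\chi-\chi'|$. Iterating Duhamel's formula gives
\begin{equation}\label{duh}
|v[\chi]-v[\chi']|(x,t)\le K{\rm e}^{KT}\int_0^t\!\!\int_{\R^N}G(x-y,t-s)|\chi-\chi'|(y,s)\,dy\,ds .
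\end{equation}
The gradient $Dv[\chi]$ is the sum of $G(\cdot,t)*Dv_0$ and of the space-time convolution of $DG$ with $h[\chi]$. Since $DG\in L^r(Q)$ for $1\le r<\frac{N+2}{N+1}$, this gradient is continuous. If $\chi_n\to\chi$ in $L^1(Q)$, then by \eqref{duh} $h[\chi_n]-h[\chi]\to0$ in $L^p(Q)$ for every finite $p\ge1$. Hence $v[\chi_n]$ and $Dv[\chi_n]$ converge uniformly.

Thus (H1)--(H2) hold for $\Phi(r)=r$ and $b=\alpha(v)$, and so does (H3) if $\alpha\in C^1$. If moreover $\alpha'$ never vanishes, all three hold for $\Phi=\alpha$ and $b=v$, with $f=-I$. Part (ii) is then Theorem~\ref{thB}. For (i), apply Theorem~\ref{thA} on each interval $[0,T']$ free of degenerate points.
\end{proof}

\subsection{Exceptional data exist}

The following example transposes the mechanism of \cite{bss,bclmn}: an excited spot shrinks to a point just as the medium recovers. Its hypotheses hold in the usual excitable regime, where $\alpha$ decreases through its zero $v_*$ and $g^-(v_*)<0<g^+(v_*)$.

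\begin{proposition}
Assume {\rm(H5)}, $\alpha\in C^1$, $\alpha(v_*)=0$, $\beta:=\alpha'(v_*)g^-(v_*)>0$ and $g^+(v_*)\ne g^-(v_*)$. There are $T>0$, $r>0$ and a constant $v_0$ such that the system with velocity $\alpha(v)$ and datum $u_0=\max(r-|x|,-1)$ has a continuum of weak solutions with distinct components $v$.
\end{proposition}

\begin{proof}
Let $\e$ be small and $T=4\e$. Let $w'=g^-(w)$ with $w(\e)=v_*$, and put $v_0=w(0)$. We consider phases vanishing for $x\notin B_\e:=\bar B(0,25\beta\e^2)$. By \eqref{duh}, $|v[\chi]-w|\le C\e^2\int_0^Ts^{-1/2}ds=o(\e)$. Hence, uniformly in $\chi$,
\[
c:=\alpha(v[\chi])=\beta(t-\e)+o(\e).
\]
In particular $|c|\le4\beta\e$, $c\le-\beta\e/4$ for $t\le\e/2$, and $c\ge\beta\e/2$ for $t\ge2\e$.

Let $U$ solve \eqref{eik} with datum $\max(-|x|,-2)$, and set $r=-\max U(\cdot,2\e)$. By comparison, $\max U(\cdot,t)$ is nonincreasing, $\beta\e^2/8\le r\le8\beta\e^2$, and $\{U(\cdot,t)\ge-r\}\subset B_\e$ for $t\le T$. The functions $v$ and $U$ and the number $r$ depend continuously on $\chi$, from the weak-$*$ topology to the uniform one. So the map
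\[
\chi\mapsto\{\chi':\ \1_{\{U>-r\}}\le\chi'\le\1_{\{U\ge-r\}}\text{ a.e.}\}
\]
on $L^\infty(B_\e\times(0,2\e);[0,1])$ has a closed graph and nonempty convex values. The Kakutani-Fan-Glicksberg theorem gives a fixed point $\chi_0$, and this fixes $r$.

Let $x_0$ maximize $U(\cdot,2\e)$. However we continue $\chi_0$ in $B_\e$ after time $2\e$, we have $U\le-r$ for $t\ge2\e$, and $U=-r$ on the cone $\mathcal C=\{|x-x_0|\le\beta\e(t-2\e)/2\}$. This cone lies in $B_\e\times[2\e,T]$. Extend $\chi_0$ by zero. For each $\kappa\in[0,1]$, the phase $\chi_0+\kappa\1_{\mathcal C}$ and the corresponding function $\max(U+r,-1)$ then form a weak solution. The components $v$ are distinct because $g^+\ne g^-$ near $v_*$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We use the classical facts (E1)--(E3) of Section~\ref{sec:classical} and the three propositions below, which are proved in Section~\ref{sec:eik}.

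\begin{proposition}\label{pA}
Assume {\rm(H0)} and let $L>0$. There is $t_*=t_*(u_0,L,T)>0$ such that the following holds whenever $c\in\Vc_L$ is continuous and $u=u[c]$ has no degenerate point.
\begin{itemize}
\item[(i)] The set $\{u=0\}$ is locally a Lipschitz graph in space-time. There is $C$ such that, for all $(x,t)\in Q$, $r>0$ and $0\le\delta\le1/2$,
\begin{equation}\label{strip}
\Lc^N\big(\{|u(\cdot,t)|\le\delta\}\cap B(x,r)\big)\le C\delta\,r^{N-1}.
\end{equation}
\item[(ii)] Suppose in addition that
\begin{equation}\label{M}
\begin{gathered}
\text{if $u(x,t)=c(x,t)=0$ and $t>t_*$, then $c(x,\cdot)$ is}\\
\text{strictly monotone on some interval $(t-h,t]$.}
\end{gathered}
\end{equation}
Then there are $\e_0,C>0$ such that, for every continuous $c'\in\Vc_L$ with $|c'-c|_\infty\le\e_0$, the function $u[c']$ has no degenerate point and satisfies \eqref{strip} with the constant $C$.
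\end{itemize}
\end{proposition}

We call a velocity \emph{tame} if it has the form $q(x,t)=\sum_{j=0}^dq_j(x)t^j$, where $d\ge1$, the $q_j$ are trigonometric polynomials and $q_d$ is a nonzero constant.

\begin{proposition}\label{pB}
Let $q$ be tame, and let $w_0$ be Lipschitz, semialgebraic and constant outside a ball. Then the solution of $w_t=q|Dw|$, $w(\cdot,0)=w_0$, is subanalytic on $Q$. For all but finitely many $\beta\in\R$, the solution $w+\beta$ has no degenerate point with $t>0$.
\end{proposition}

\begin{proposition}\label{pC}
Assume {\rm(H0)}. If $c\in\Vc_L$ and $c\ne0$ a.e.\ in $Q$, then $\chi[c]\in C([0,T];L^1(\R^N))$.
\end{proposition}

\subsection{Proof of Theorem \ref{thA}}

The statements about $\{u=0\}$ are contained in Proposition~\ref{pA}(i). Let $c,c'$ be the two velocities, let $M=|Du|_\infty$, and set
\[
\delta(t)=|u_0-u_0'|_\infty+M\int_0^t|(c-c')(\cdot,s)|_\infty\,ds .
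\]
By (E2), $|u-u'|\le\delta(t)$ at time $t$. Therefore $|\chi-\chi'|(\cdot,t)\le\1_{\{|u(\cdot,t)|\le\delta(t)\}}$.

Suppose that $\delta(t)\le1/2$. The set $\{|u|\le1/2\}$ is bounded, so \eqref{strip} gives $|(\chi-\chi')(\cdot,t)|_{L^1}\le C\delta(t)$. Writing $G(\cdot,t-s)$ as a superposition of indicator functions of balls, we also get from \eqref{strip}
\[
\int_{\{|u(\cdot,s)|\le\delta(s)\}}G(x-y,t-s)\,dy\le\frac{C\delta(t)}{\sqrt{t-s}}\qquad\text{for }s<t .
\]
By (H1) and (H2), it follows that $\delta'\le C(\delta+|f-f'|_\infty)$ a.e., as long as $\delta\le1/2$. Gronwall's lemma yields \eqref{stab}, which contains uniqueness. \qed

\subsection{Proof of Theorem \ref{thB}}

Let $\mathcal G$ be the interior of the set of fields for which a regular solution exists. We fix $f\in X$ and find points of $\mathcal G$ arbitrarily close to $f$.

Choose $L$ such that $c_g[\chi]\in\Vc_{L-1}$ for all phases $\chi$ and all $g$ with $\|g-f\|_X\le1$. Set $M={\rm e}^{LT}|Du_0|_\infty$ and $R=R_0+LT+1$. Let $\|\cdot\|$ be the norm of $C^1(\bar B(0,R+1))$; for functions of $(x,t)$ we take the supremum in $t$. All the velocities below are bounded by $L$ on $\bar B(0,R+1)$, so by (E3) only their values on $B(0,R)$ matter. Let $0<\e<1/10$.

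\medskip
\noindent{\it 1. An approximate solution.} We construct $c\in\Vc_L$, piecewise constant in time with finitely many jumps, such that
\begin{equation}\label{approx}
\chi[c]\in C([0,T];L^1),\qquad \|c-c_f[\chi[c]]\|\le\e .
\end{equation}
Let $t_0=0$, and suppose that $c$ is defined on $[0,t_k)$ with $t_k<T$. Then $\chi[c]$ is known up to time $t_k$, and so is $F_k=c_f[\chi[c]](\cdot,t_k)$. Choose a constant $\kappa_k$ with $|\kappa_k|\le\e/2$ such that $F_k+\kappa_k\ne0$ a.e. Let $c^k$ be the velocity equal to $c$ before $t_k$ and to $F_k+\kappa_k$ on $[t_k,T]$. By Proposition~\ref{pC} and (H3), the function
\[
t\mapsto\|c_f[\chi[c^k]](\cdot,t)-F_k\|
\]
is continuous, and it vanishes at $t_k$. Let $t_{k+1}>t_k$ be the first time at which it equals $\e/2$, or $T$ if there is none. We put $c=F_k+\kappa_k$ on $[t_k,t_{k+1})$.

This procedure reaches $T$ in finitely many steps. Otherwise $t_k\uparrow\tau$, and we extend $c$ by $1$ on $[\tau,T]$. Proposition~\ref{pC} applies to this velocity, so $t\mapsto c_f[\chi[c]](\cdot,t)$ is continuous at $\tau$ for $\|\cdot\|$. This contradicts $\|F_{k+1}-F_k\|=\e/2$, and \eqref{approx} follows. From now on $u=u[c]$ and $\chi=\chi[c]$.

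\medskip
\noindent{\it 2. A tame velocity.} For every $\delta>0$ there is a tame $q$ such that
\begin{equation}\label{q}
\|q-c\|\le5\e,\qquad q\ge c\ \text{ for }|x|\le R+1,\qquad\int_0^T\max_{\bar B(0,R+1)}(q-c)\,dt\le\delta .
\end{equation}
Indeed, the jumps of $c$ have norm at most $2\e$. Replace them by linear interpolations on very short intervals. Add a continuous function of $t$ with values in $[0,2\e]$ and small integral, equal to $2\e$ on these intervals, and then add a small positive constant. Approximate the result, in the norm $\|\cdot\|$, by a polynomial in $t$ whose coefficients are trigonometric polynomials of large period. Finally add a tiny multiple of a higher power of $t$.

\medskip
\noindent{\it 3. Removing the degenerate points.} Fix $\mu\in(0,1/4)$ such that $u_0$ is $C^2$ with $Du_0\ne0$ near $\Sigma=\{|u_0|\le4\mu\}$. Let $\Theta_\mu$ be the truncation to $[-\mu,\mu]$. We assume that $(M+1)\delta<\mu$, and we let $0<\kappa<\min(\delta,\mu/4)$. There is a polynomial $p$ such that
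\[
u_0\le p<u_0+\kappa\ \text{ on }\bar B(0,R_0),\qquad |p-u_0|_{C^2(\Sigma)}<\kappa .
\]
Let $w$ solve $w_t=q|Dw|$ with datum $\Theta_\mu(p)$ on $\bar B(0,R_0)$ and $-\mu$ outside.

We may assume that $w$ has no degenerate point with $t>0$. To see this, let $w_1$ be defined like $w$, with $2\mu$ in place of $\mu$. Replacing $p$ by $p+\beta$, with $\beta>0$ small, turns $w$ into $\Theta_\mu(w_1+\beta)$ by (E1). It remains to apply Proposition~\ref{pB} to $w_1$.

By \eqref{q} and (E1)--(E3),
\begin{equation}\label{sandwich}
\Theta_\mu(u)\le w\le\Theta_\mu(u)+(M+1)\delta .
\end{equation}

\noindent{\it 4. Restoring the initial datum.} Let $\Sigma'=\{|u_0|\le3\mu\}$. For $\kappa$ small, the method of characteristics gives a time $0<t_1\le\min(\delta,t_*,T)$ and a $C^2$ solution $W$ of $W_t=q|DW|$ on $\Sigma'\times[0,t_1]$, with $W(\cdot,0)=p$ and $|W-u_0|\le\mu/4$. The time $t_1$, a positive lower bound for $|DW|$ and upper bounds for $|DW|$ and $|D^2W|$ can all be chosen independently of $\kappa$ and $p$. The function $\Theta_\mu(W)$, extended by $\Theta_\mu(u_0)$ outside $\Sigma'$, is a viscosity solution. It therefore equals $w$ for $t\le t_1$.

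Take a smooth $\psi:[0,T]\to[0,1]$ with $\psi(0)=1$ and $\psi=0$ for $t\ge t_1/2$. Take also a smooth cutoff $\zeta_1$, equal to $1$ on $\{|u_0|\le2\mu\}$ and supported in the interior of $\Sigma'$. Define
\[
\tilde W=W-\psi\,(p-u_0),\qquad
\tilde c=q+\zeta_1\left(\frac{q|DW|-\psi'\,(p-u_0)}{|D\tilde W|}-q\right),
\]
with $\tilde c=q$ for $t\ge t_1/2$. Then $\|\tilde c-q\|\to0$ as $\kappa\to0$, and we fix $\kappa$ so that $\|\tilde c-q\|\le\e$.

Let $\tilde u=u[\tilde c]$ and $\tilde\chi=\chi[\tilde c]$. We have $\tilde W(\cdot,0)=u_0$, and $\tilde W_t=\tilde c|D\tilde W|$ near $\{|\tilde W|\le\mu\}$. By uniqueness, $\Theta_\mu(\tilde u)$ equals $\Theta_\mu(\tilde W)$, extended as above, for $t\le t_1$, and it equals $w$ for $t\ge t_1/2$. Hence $\tilde u$ has no degenerate point. By \eqref{strip} its fronts are null sets, so that $\tilde\chi\in C([0,T];L^1)$.

\medskip
\noindent{\it 5. An exact solution for a nearby field.} We claim that $\tilde\chi\to\chi$ in $C([0,T];L^1)$ as $\delta\to0$. For $t\le t_1$, both $u$ and $\tilde u$ are within $LM\delta$ of $u_0$. The two phases then agree outside $\{|u_0|\le LM\delta\}$, whose measure tends to $0$. For $t\ge t_1$, \eqref{sandwich} gives
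\[
\chi\le\tilde\chi\le\1_{\{u\ge-(M+1)\delta\}} .
\]
The functions $t\mapsto\Lc^N(\{u(\cdot,t)\ge-(M+1)\delta\})$ are upper semicontinuous. As $\delta\downarrow0$ they decrease to $|\chi(\cdot,t)|_{L^1}$, which is continuous by \eqref{approx}. By Dini's theorem the convergence is uniform, and the claim follows.

By (H1)--(H3) we can thus fix $\delta$ so that $\|c_f[\tilde\chi]-c_f[\chi]\|\le\e$. Adding up the errors, we get $\|\tilde c-c_f[\tilde\chi]\|\le8\e$. Let $\zeta$ be a fixed smooth cutoff, equal to $1$ on $B(0,R)$ and supported in $B(0,R+1)$, and set
\[
g=f+\zeta\,\big(\Phi^{-1}(\tilde c)-\Phi^{-1}(c_f[\tilde\chi])\big).
\]
The values of $c_f[\tilde\chi]$ lie in a fixed compact subset of the open interval $\Phi(\R)$, and $|Dc_f[\tilde\chi]|\le L$. So $g\in X$ is well defined for small $\e$, and $\|g-f\|_X\to0$ as $\e\to0$. We take $\e$ so small that $\|g-f\|_X<1/2$. The velocity $\hat c=c_g[\tilde\chi]\in\Vc_L$ is continuous and equals $\tilde c$ on $B(0,R)$. Thus $u[\hat c]=\tilde u$, and $(\tilde u,\tilde\chi)$ is a regular solution for the field $g$.

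\medskip
\noindent{\it 6. The field $g$ is an interior point.} On $B(0,R)$ we have $\hat c=q$ for $t\ge t_*/2$, and $q(x,\cdot)$ is a nonconstant polynomial. So $\hat c$ satisfies \eqref{M}. Let $\e_0$ be given by Proposition~\ref{pA}(ii), and let $\mathcal N$ be the set of continuous $a\in\Vc_L$ with $|a-\hat c|_\infty\le\e_0$.

Let $\|g'-g\|_X\le1/2$ and put $\Psi(a)=c_{g'}[\chi[a]]$. For $a\in\mathcal N$ the fronts of $u[a]$ are null sets, so $\chi[a]\in C([0,T];L^1)$ and $\Psi(a)$ is a continuous element of $\Vc_L$. Since \eqref{strip} is uniform on $\mathcal N$, the computation in the proof of Theorem~\ref{thA} gives $K$, independent of $g'$, such that for $a,a'\in\mathcal N$
\[
|(\Psi(a)-\Psi(a'))(\cdot,t)|_\infty\le K\int_0^t|(a-a')(\cdot,s)|_\infty\,ds .
\]
If $g'$ is close enough to $g$, then $|\Psi(\hat c)-\hat c|_\infty\le\e_0{\rm e}^{-KT}$. In that case $\Psi$ maps the complete metric space $\{a\in\mathcal N:\ |a-\hat c|\le\e_0{\rm e}^{K(t-T)}\text{ on }Q\}$ into itself, and one of its iterates is a contraction. The fixed point is the velocity of a weak solution for $g'$, which is regular by Proposition~\ref{pA}(ii). Hence $g\in\mathcal G$. \qed

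\section{The eikonal equation with a sign-changing velocity}\label{sec:eik}

\subsection{Classical facts}\label{sec:classical}

For the following facts we refer to \cite{ishii,ley,bl,bclmn}. Let $c\in\Vc_L$, and let the datum $u_0$ be bounded and Lipschitz.

\smallskip
\noindent{\bf (E1)} Equation \eqref{eik} has a unique $L^1$-viscosity solution $u$. It satisfies $|Du|\le M:={\rm e}^{LT}|Du_0|_\infty$ and $|u_t|\le LM$, and it is nondecreasing in $c$ and $u_0$. Nondecreasing Lipschitz functions of $u$ are solutions, and $-u$ is a solution for the velocity $-c$.

\smallskip
\noindent{\bf (E2)} If $u'$ is the solution with data $(c',u_0')$, then
\[
|(u-u')(\cdot,t)|_\infty\le|u_0-u_0'|_\infty+|Du|_\infty\int_0^t|(c-c')(\cdot,s)|_\infty\,ds .
\]

\noindent{\bf (E3)} Suppose that $u_0$ is constant outside $B(0,R_0)$ and that $|c|\le\bar c$ on $B(0,R)$, with $R>R_0+\bar cT$. Then $u$ keeps this constant value for $|x|\ge R_0+\bar ct$, and it depends only on the values of $c$ on $B(0,R)$.

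\smallskip
Near a zero of $c$ we need a precise form of the finite speed of propagation.

\begin{lemma}\label{balls}
Let $u,u'$ be solutions with velocities $c,c'\in\Vc_L$ and gradients bounded by $M$. Let $\rho>0$ be Lipschitz on $[s_0,s_1]$, and set $B_s=\bar B(x,\rho(s))$.
\begin{itemize}
\item[(i)] If $-\rho'\ge\max_{B_s}|c(\cdot,s)|$ a.e., then
\[
\max_{B_s}(u-u')(\cdot,s)\le\max_{B_{s_0}}(u-u')(\cdot,s_0)+M\int_{s_0}^s\max_{B_\sigma}|c-c'|(\cdot,\sigma)\,d\sigma .
\]
If moreover $e$ is a unit vector and $e\cdot Du(\cdot,s_0)\ge\eta$ a.e.\ near $B_{s_0}$, then $e\cdot Du(\cdot,s)\ge\eta-LM(s-s_0)$ a.e.\ in $B_s$.
\item[(ii)] If $-\rho'\ge\max_{B_s}c(\cdot,s)$ a.e., then $\max_{B_s}u(\cdot,s)$ is nonincreasing. If $\rho'\le\min_{B_s}c(\cdot,s)$ a.e., then $\min_{B_s}u(\cdot,s)$ is nondecreasing.
\end{itemize}
\end{lemma}

\begin{proof}
By approximation we may assume that $c,c'$ and $\rho'$ are continuous. The difference $u-u'$ is a viscosity subsolution of $z_t=|c||Dz|+M|c-c'|$. Let $A(s)$ be the right-hand side in (i). For $k$ large, $A(s)+k{\rm e}^{(L+1)s}\operatorname{dist}(y,B_s)$ is a supersolution which lies above $u-u'$ at time $s_0$. This proves the estimate. The second claim, a local version of an argument in \cite{blm}, follows by taking $u'=u(\cdot+\lambda e,\cdot)$ with $\lambda>0$ small, for which $|c-c'|\le L\lambda$. For (ii), compare $u$ or $-u$ with the same barrier, with $A$ constant.
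\end{proof}

In the rest of this subsection $c$ is continuous. A Lipschitz path $y$ is \emph{admissible} if $y'(s)=-c(y(s),s)a(s)$ a.e., for a measurable \emph{control} $a$ with $|a|\le1$. We set $Z=\{c=0\}\cup\{t=0\}$. By Lemma~\ref{balls}(i), near a point where $c>0$ the function $u$ agrees with a solution for the velocity $|c|$. The latter is the value function of the usual control problem. Dynamic programming and concatenation of optimal paths give:

\smallskip
\noindent{\bf (C1)} $u$ is nondecreasing along any admissible path on which $c>0$.

\smallskip
\noindent{\bf (C2)} If $c(x,t)>0$ and $t>0$, there is an admissible path on some interval $[\tau,t]$ such that $y(t)=x$, $(y(\tau),\tau)\in Z$, $c(y(s),s)>0$ for $s>\tau$, and $u$ is constant along $y$. We call such a path \emph{optimal}.

\smallskip
Define the ascending slope
\[
Su(x,t)=\limsup_{z\to x}\frac{(u(z,t)-u(x,t))^+}{|z-x|}.
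\]
Along an optimal path,
\begin{equation}\label{slope}
Su(x,t)\ge{\rm e}^{-L(t-s)}Su(y(s),s)\qquad\text{for }\tau<s\le t .
\end{equation}
Indeed, let $z$ be close to $y(s)$. The path issued from $(z,s)$ with the same control stays in $\{c>0\}$ and ends within ${\rm e}^{L(t-s)}|z-y(s)|$ of $x$, so (C1) applies. This is a pathwise form of the lower gradient bound of Ley \cite{ley}. We also use an increase principle, as in \cite{bl}:
\begin{equation}\label{incr}
Su(\cdot,s)\ge\eta\ \text{ on }\bar B(z,r)\quad\Longrightarrow\quad\max_{\bar B(z,r)}u(\cdot,s)\ge u(z,s)+\eta r .
\end{equation}
It holds because, for $0<\eta'<\eta$, the function $u(\cdot,s)-\eta'|\cdot-z|$ has no interior maximum.

Finally, given $(x,t)\in Q$ with $t>0$ and $r\ge0$, define the \emph{tube}
\[
\Tc_r=\{(y,s)\in Q:\ |y-x|\le\rho_r(s)\},\qquad -\rho_r'=|c(x,s)|+L\rho_r+r,\quad\rho_r(t)=r .
\]
For $r>0$ it is a neighborhood of $(x,t)$, and $\rho_r\to\rho_0$ uniformly as $r\to0$.

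\begin{lemma}\label{tube}
{\rm(i)} If $|c'-c|_\infty\le r$, a path which is admissible for $c'$ and lies in $\Tc_r$ at some time lies in $\Tc_r$ at all earlier times.

{\rm(ii)} Suppose that $c(x,t)>0$, or that $c(x,t)=0$ and $c(x,\cdot)$ is strictly decreasing on some $(t-h,t]$. Then there is $s_0\in(0,t)$ such that $c>0$ on $\Tc_0\cap\{s_0\le s<t\}$.
\end{lemma}

\begin{proof}
Part (i) follows from $|y'|\le|c(x,s)|+L|y-x|+r$ and Gronwall's lemma. Part (ii) is clear if $c(x,t)>0$. In the other case, monotonicity gives $\rho_0(s)\le(t-s){\rm e}^{L(t-s)}c(x,s)$. Hence $c(x,s)-L\rho_0(s)>0$ for $s<t$ close to $t$.
\end{proof}

\subsection{Volume estimates and their persistence}

The next lemma takes the place of the interior cone property of \cite{bclm}. It says that $u$ increases in any direction which an optimal control follows for a positive amount of time.

\begin{lemma}\label{steer}
Let $c\in\Vc_L$ be continuous, $0<\theta\le1/4$ and $0<h\le t$ with ${\rm e}^{Lh}-1\le\theta/8$. Suppose that $c\ge m>0$ on $\bar B(x,2Lh)\times[t-h,t]$. Let $y$ be an admissible path on $[t-h,t]$ with control $a$ and $y(t)=x$. Let $e$ be a unit vector, and let $E\subset[t-h,t]$ be a set of measure $|E|>0$ at each point of which $a\cdot e\ge\theta$ or $|a|\le1/2$. Then
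\[
u(x+\lambda e,t)\ge\max_{\bar B(y(t-h),\,\theta\lambda/8)}u(\cdot,t-h)\qquad\text{for }0\le\lambda\le\theta m|E|/2 .
\]
\end{lemma}

\begin{proof}
For $w\in\bar B(\lambda e,\theta\lambda/2)$, solve
\[
y_w'=-c(y_w,s)a+\frac{\1_E}{|E|}\,w,\qquad y_w(t)=x+\lambda e .
\]
Since $|\lambda e-\sigma w|\le\lambda$ for $\sigma\in[0,1]$, Gronwall's lemma gives $|y_w(s)-y(s)|\le\lambda{\rm e}^{L(t-s)}$. Hence $y_w$ stays in $\bar B(x,2Lh)$, and
\[
y_w(t-h)-y(t-h)=\lambda e-w+P(w),
\]
where $P$ is continuous and $|P|\le\lambda({\rm e}^{Lh}-1)\le\theta\lambda/8$. Let $|\xi|\le\theta\lambda/8$. The map $w\mapsto\lambda e-\xi+P(w)$ sends $\bar B(\lambda e,\theta\lambda/2)$ into itself. By Brouwer's theorem, there is $w$ with $y_w(t-h)=y(t-h)+\xi$.

By (C1), it remains to check that $y_w$ is admissible. On $E$ its control is $a-\omega$, where $\omega=w/(c|E|)$. As $|w|\le9\lambda/8$, we have $|\omega|\le9\theta/16<1/2$. This settles the case $|a|\le1/2$. If $a\cdot e\ge\theta$, then $a\cdot w\ge\theta\lambda/2\ge\frac49\theta|w|$. Therefore $|a-\omega|^2\le1-\frac89\theta|\omega|+|\omega|^2\le1$.
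\end{proof}

\begin{proof}[Proof of Proposition \ref{pA}]
Let $c_n\in\Vc_L$ be continuous and converge uniformly to $c$. Then $u_n=u[c_n]$ converges uniformly to $u$. We assume either that $c_n=c$ for all $n$, or that \eqref{M} holds. We show that, for large $n$, $u_n$ has no degenerate point and satisfies \eqref{strip} with a constant independent of $n$. This gives \eqref{strip} in (i), and it gives (ii) by contradiction.

Call a point of the compact set $\Gamma=\{u=0\}$ \emph{good} if there are a neighborhood $U$ of it and $\eta>0$ such that one of the following holds for all large $n$:
\begin{itemize}
\item[$(0)$] $e\cdot Du_n\ge\eta$ a.e.\ in $U$, for a fixed unit vector $e$;
\item[$(+)$] $c_n\ge\eta$ and $Su_n\ge\eta$ everywhere in $U$;
\item[$(-)$] $c_n\le-\eta$ and $S(-u_n)\ge\eta$ everywhere in $U$.
\end{itemize}
The good points form an open subset of $\Gamma$. Steps 1 to 3 show that all points are good.

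\medskip
\noindent{\it 1. Small times.} By (H0) and compactness, there are $r,\eta,\delta_0>0$ with the following property. For each $x$ with $|u_0(x)|\le\delta_0$, there is a unit vector $e$ such that $e\cdot Du_0\ge\eta$ a.e.\ in $B(x,3r)$. Choose $t_*$ with $2Lt_*\le r$ and $2LMt_*\le\min(\eta/2,\delta_0)$. If $(x,t)\in\Gamma$ and $t\le t_*$, then $|u_0(x)|\le\delta_0$. Lemma~\ref{balls}(i), with $\rho(s)=2r-Ls$, gives $e\cdot Du_n\ge\eta/2$ a.e.\ in $B(x,r)$ up to time $2t_*$. So $(x,t)$ is good, of type $(0)$.

\medskip
\noindent{\it 2. A slope bound near a first bad point.} Suppose that some point of $\Gamma$ is not good, and take such a point $(x,t)$ with $t$ minimal. Then $t>t_*$. If $c_n=c$ for all $n$, then $c(x,t)\ne0$, because $u$ has no degenerate point. Otherwise \eqref{M} holds. In both cases, after changing the signs of all solutions and velocities if necessary, Lemma~\ref{tube}(ii) applies and gives $s_0$.

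The points of $\Gamma\cap\Tc_0$ at time $s_0$ are good, of type $(0)$ or $(+)$. Both types bound $Su_n$ from below. By compactness there are $\eta,\mu,r_0>0$ such that, for large $n$,
\[
Su_n(y,s_0)\ge\eta\quad\text{whenever }(y,s_0)\in\Tc_{r_0}\text{ and }|u_n(y,s_0)|\le\mu .
\]
Let $r\in(0,r_0]$ and $s_1>s_0$ be such that $c>0$ on $\Tc_r\cap\{s_0\le s\le s_1\}$. For large $n$ we have $c_n>0$ on this compact set. By Lemma~\ref{tube}(i), the optimal paths for $u_n$ which end in it stay in it back to time $s_0$. Since $u_n$ is constant along them, \eqref{slope} gives
\begin{equation}\label{slopetube}
Su_n\ge\eta_1:=\eta{\rm e}^{-LT}\quad\text{on }\Tc_r\cap\{s_0\le s\le s_1\}\cap\{|u_n|\le\mu\}.
\end{equation}
It is essential that $\eta_1$ and $\mu$ do not depend on $r$ and $s_1$.

If $c(x,t)>0$, we can take $r$ small and $s_1$ slightly larger than $t$, or $s_1=T$ if $t=T$. Then $(x,t)$ is good, of type $(+)$, a contradiction. Hence $c(x,t)=0$.

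\medskip
\noindent{\it 3. Crossing a zero of the velocity.} As $(x,t)$ is not degenerate for $u$, we have $e\cdot Du\ge\eta_0>0$ a.e.\ in an open neighborhood $U_0$ of $(x,t)$. We transfer this property to $u_n$. Set $\theta=\eta_0/(4M)\le1/4$. Choose $s_1\in(s_0,t)$ close to $t$, and then $r>0$ small, so that
\[
LM(t-s_1)<\theta\eta_1/16,\qquad B\times\{s_1\}\subset U_0\cap\{|u|<\mu\},\quad\text{where }B=\bar B(x,\rho_{2r}(s_1)),
\]
and so that Step 2 applies with $2r$ and $s_1$. We claim that, for large $n$,
\begin{equation}\label{claim}
e\cdot Du_n(\cdot,s_1)\ge\theta\eta_1/8\quad\text{a.e.\ in }B .
\end{equation}

For $z\in B$, write $\gamma=c(z,s_1)$; this number is bounded below on $B$ by a positive constant. Fix $h\in(0,s_1-s_0)$ with ${\rm e}^{Lh}-1\le\theta/8$, and so small that for all $z\in B$ and all large $n$
\begin{equation}\label{flat}
|c_n-\gamma|\le\theta^2\gamma/16\quad\text{on }\bar B(z,2Lh)\times[s_1-h,s_1]\subset U_0 .
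\end{equation}
Let $y$ be an optimal path for $u_n$ ending at $(z,s_1)$. Let $a$ be its control, and $\bar a$ the mean of $a$ over $[s_1-h,s_1]$. By \eqref{flat},
\[
|y(s_1-h)-z-\gamma h\bar a|\le\theta^2\gamma h/16 .
\]
Suppose that $\bar a\cdot e\le\theta$. Set $e'=e-2\theta\bar a$ and $z'=z-\frac\theta4\gamma h\,e'$. Since $|e'|\le2$,
\[
\Big|\bar a+\frac\theta4e'\Big|^2\le(1-\theta^2)|\bar a|^2+\frac{\theta^2}2+\frac{\theta^2}4\le1-\frac{\theta^2}4 .
\]
Thus $|z'-y(s_1-h)|\le(1-\theta^2/16)\gamma h$. By \eqref{flat}, the straight path from $(y(s_1-h),s_1-h)$ to $(z',s_1)$ is admissible for $c_n$. By (C1), $u_n(z',s_1)\ge u_n(z,s_1)$. On the other hand, $e'\cdot Du\ge\eta_0-2\theta M=\eta_0/2$ a.e.\ in $U_0$, so that
\[
u(z',s_1)\le u(z,s_1)-\theta\gamma h\eta_0/8 .
\]
For large $n$ these two inequalities are incompatible, uniformly in $z\in B$.

Hence $\bar a\cdot e>\theta$, and $E=\{s\in[s_1-h,s_1]:a(s)\cdot e\ge\theta\}$ has positive measure. By \eqref{slopetube}, $Su_n(y(s_1-h),s_1-h)\ge\eta_1$. Lemma~\ref{steer} then gives
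\[
\limsup_{\lambda\downarrow0}\frac{u_n(z+\lambda e,s_1)-u_n(z,s_1)}{\lambda}\ge\frac{\theta\eta_1}8
\]
for every $z\in B$, which proves \eqref{claim}.

We now apply Lemma~\ref{balls}(i) to $u_n$, from time $s_1$ and with the radius $\rho_r$. It shows that $e\cdot Du_n\ge\theta\eta_1/16$ a.e.\ in a neighborhood of $(x,t)$ independent of $n$. So $(x,t)$ is good, again a contradiction.

\medskip
\noindent{\it 4. Growth along segments.} We claim that each point of $\Gamma$ has a neighborhood $U'\subset U$, a finite set of unit vectors and constants $\eta',\lambda_0>0$ with the following property. For large $n$ and each $(z,s)\in U'$, one of these vectors $e$ satisfies
\begin{equation}\label{growth}
|u_n(z+\lambda e,s)-u_n(z,s)|\ge\eta'\lambda\qquad\text{for all }\lambda\in[0,\lambda_0].
\end{equation}
This is clear for type $(0)$, hence at time $0$. By symmetry it remains to treat type $(+)$ at a positive time.

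Take $\theta=1/4$. Choose $h$ and $U'$ so small that ${\rm e}^{Lh}-1\le\theta/8$ and $\bar B(z,2Lh)\times[s-h,s]\subset U$ for $(z,s)\in U'$. Choose unit vectors $e_1,\dots,e_\ell$ such that every $a$ with $|a|\ge1/2$ satisfies $a\cdot e_j\ge1/4$ for some $j$. For an optimal path ending at $(z,s)$, Lemma~\ref{steer} applies with $m=\eta$, some $e_j$, and $|E|\ge h/\ell$. Together with \eqref{incr}, it gives \eqref{growth} with $\eta'=\eta/32$ and $\lambda_0=\eta h/(8\ell)$.

\medskip
\noindent{\it 5. Conclusion.} Finitely many of the sets $U'$ cover $\{|u_n|\le\delta_1\}$, for some $\delta_1>0$ and all large $n$. A point where $u_n=c_n=0$ must lie in one of type $(0)$, so it is not degenerate.

Let $\delta\le\delta_1$ and fix $s$. The set $\{|u_n(\cdot,s)|\le\delta\}$ is a union of a bounded number of closed sets $A_e$, where \eqref{growth} holds on $A_e$ with the vector $e$. On a line parallel to $e$, two points of $A_e$ at distance at most $\lambda_0$ are at distance at most $2\delta/\eta'$. As $A_e$ lies in a fixed ball, it meets each such line in a set of length at most $C\delta$. Fubini's theorem gives \eqref{strip}. For $\delta_1\le\delta\le1/2$, the left-hand side of \eqref{strip} is at most $C\min(r^N,1)$, which suffices.

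Finally, take $c_n=c$. Near a point of type $(0)$ we have $e\cdot Du\ge\eta$ a.e. Near a point of type $(\pm)$ we have $\pm u_t=|c||Du|\ge\eta^2$ a.e. In each case $\Gamma$ is locally a Lipschitz graph.
\end{proof}

\subsection{Subanalytic solutions}

The first lemma is a disconjugacy argument, in the spirit of \cite{nehari}.

\begin{lemma}\label{zeros}
Let $q$ be tame. The number of zeros of $s\mapsto q(y(s),s)$ in $[0,T]$ is bounded independently of the admissible path $y$.
\end{lemma}

\begin{proof}
Set $F_j(s)=\partial_t^jq(y(s),s)$. Since $|y'|\le|F_0|$, we have $F_j'=F_{j+1}+a_jF_0$ a.e., with measurable coefficients $a_j$ bounded independently of $y$. Also $F_d$ is a nonzero constant and $F_{d+1}=0$. So $F=(F_0,\dots,F_d)$ solves $F'=AF$, where $A-J$ is bounded and lower triangular, and $J$ is the matrix with ones on the superdiagonal and zeros elsewhere.

For a lower triangular matrix $P$ with unit diagonal, let $\Lambda$ be the diagonal part of $PA-JP$. Then $(J+\Lambda)P-PA$ is strictly lower triangular. Therefore
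\[
P'=(J+\Lambda)P-PA,\qquad P(s_0)=I,
\]
is an ordinary differential equation in this class of matrices. It is polynomial in $P$ with bounded coefficients, so it has a solution on an interval $[s_0,s_0+h]\cap[0,T]$, with $h$ independent of $y$ and $s_0$.

On this interval $H=PF$ satisfies $H'=(J+\Lambda)H$. That is, $H_j'=H_{j+1}+\Lambda_{jj}H_j$ for $j<d$, and $H_d'=\Lambda_{dd}H_d$. As $H_d(s_0)=F_d\ne0$, the function $H_d$ has no zero. By Rolle's theorem applied to $H_j\exp(-\int\Lambda_{jj})$, there is a zero of $H_{j+1}$ strictly between any two zeros of $H_j$. Hence $H_0=F_0$ has at most $d$ zeros on the interval.
\end{proof}

We use the o-minimal structure $\R_{\rm an}$ of globally subanalytic sets \cite{vdm}, whose elements we call definable. It contains the semialgebraic sets and the graphs of analytic functions restricted to compact semialgebraic subsets of their domains. It is stable under first-order definitions, in particular under taking suprema and infima over definable families. We also use the following theorem of Bolte, Daniilidis, Lewis and Shiota \cite{bdls}: \emph{a definable locally Lipschitz function on $\R^n$ takes finitely many values on the set where its Clarke subdifferential contains $0$.}

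\begin{proof}[Proof of Proposition \ref{pB}]
We work on the time interval $[0,T+1]$, with $Z=\{q=0\}\cup\{t=0\}$.

\medskip
\noindent{\it 1. Special paths.} Let $t>0$. The nonconstant polynomial $q(x,\cdot)$ has a sign $\sigma(x,t)\in\{+,-\}$ just before $t$. By Lemma~\ref{tube}, $q$ has this sign just before $t$ along every admissible path $y:[0,t]\to\R^N$ ending at $x$. So we can define
\[
\tau(y)=\max\{s<t:\ (y(s),s)\in Z\}.
\]
Given $s_1\in[0,t]$ and a unit vector $\nu$, consider the path which equals $x$ on $[s_1,t]$ and is given on $[0,s_1]$ by
\begin{equation}\label{char}
y'=q(y,s)\,n,\qquad n'=-Dq+(Dq\cdot n)\,n,\qquad (y,n)(s_1)=(x,\nu).
\end{equation}
We call these paths \emph{special}. They are admissible. We claim that
\begin{equation}\label{game}
w(x,t)=\sup_{y\text{ special}}w\big(y(\tau(y)),\tau(y)\big)\qquad\text{if }\sigma(x,t)=+,
\end{equation}
and that the same formula holds with an infimum if $\sigma(x,t)=-$. The system \eqref{char} is invariant under $(q,n)\mapsto(-q,-n)$, so the second formula follows from the first.

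\medskip
\noindent{\it 2. Proof of \eqref{game}.} The inequality $\ge$ follows from (C1). For the converse, assume first that $q(x,t)>0$. Let $s_1$ be the infimum of the times $s\ge0$ such that $q(x,\cdot)>0$ and $w(x,\cdot)$ is constant on $[s,t]$. If $(x,s_1)\in Z$, the constant path gives equality. Otherwise, (C1) and the choice of $s_1$ give
\begin{equation}\label{first}
w(x,s)<w(x,s_1)=w(x,t)\qquad\text{for }s<s_1\text{ close to }s_1 .
\end{equation}
Let $y:[\tau,s_1]\to\R^N$ be an optimal path ending at $(x,s_1)$, and let $s_0\in(\tau,s_1)$. An admissible path which starts from $(y(s_0),s_0)$ and stays close to $y$ remains in $\{q>0\}$. By (C1) and \eqref{first}, it cannot reach $x$ slightly before $s_1$. Thus $y$ is locally time-optimal on $[s_0,s_1]$.

The Pontryagin maximum principle \cite[Chapter 22]{clarke} gives an adjoint $p$. It does not vanish, because the final time is free and the multiplier of the cost equals the final value of the Hamiltonian. As $q>0$ along $y$, we obtain $y'=q\,p/|p|$ and $p'=-|p|Dq$. So $y$ and $n=p/|p|$ solve \eqref{char} on $[s_0,s_1]$, with $\nu=y'(s_1)/q(x,s_1)$. Since $s_0$ is arbitrary, $y$ is a piece of a special path, and this path gives equality in \eqref{game}.

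If $q(x,t)=0$, let $t'<t$ be close to $t$, so that $q(x,\cdot)>0$ on $[t',t)$. A special path ending at $(x,t')$, extended by a constant, is a special path ending at $(x,t)$ with the same $\tau$. The supremum in \eqref{game} is thus at least $w(x,t')$, and we let $t'\uparrow t$.

\medskip
\noindent{\it 3. Finitely many moves suffice.} Set $w^0(x,t)=w_0(x)$. Define $w^{k+1}(\cdot,0)=w_0$ and, for $t>0$, let $w^{k+1}(x,t)$ be the supremum or infimum of Step 1 with $w^k$ in place of $w$. The flow of \eqref{char} is analytic, paths issued from a bounded set remain bounded, and $\sigma$ and $\tau$ have first-order definitions. So each $w^k$ is definable on $\bar B(0,R)\times[0,T+1]$, for every $R$.

Let $k\ge1$, and suppose that $q$ has fewer than $k$ zeros in $(0,t)$ along every admissible path ending at $(x,t)$. We show by induction that $w^k(x,t)=w(x,t)$. Consider a special path $y$ and put $\tau=\tau(y)$. If $\tau=0$, then $w^{k-1}=w$ at $(y(\tau),\tau)$. If $\tau>0$, then $k\ge2$, and by concatenation there are fewer than $k-1$ zeros in $(0,\tau)$ along any admissible path ending at $(y(\tau),\tau)$. So again $w^{k-1}=w$ there, and \eqref{game} concludes the induction.

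By Lemma~\ref{zeros}, $w=w^k$ for $k$ large. As $w$ is constant outside a ball, it is definable.

\medskip
\noindent{\it 4. Critical values.} Extend $w$ to $\R^{N+1}$, independently of $t$ for $t\le0$ and for $t\ge T+1$. By \cite{bdls} it has finitely many Clarke critical values. Suppose that $-\beta$ is not one of them, that $0<t\le T$, and that $w(x,t)+\beta=q(x,t)=0$. Since $|w_t|\le C|q|$ a.e.\ near $(x,t)$, the Clarke subdifferential of $w$ at $(x,t)$ is contained in $\R^N\times\{0\}$. It is compact and convex, and does not contain $0$, so a spatial unit vector $e$ separates it strictly from $0$. By upper semicontinuity of the subdifferential, $w$ is monotone at $(x,t)$.
\end{proof}

\subsection{Continuity in time of the phase}

\begin{proof}[Proof of Proposition \ref{pC}]
Write $u=u[c]$ and $\chi=\chi[c]$. Continuity at time $0$ holds because $\{u_0=0\}$ is a null set. Fix $\tau\in(0,T]$. Let $A$ be the closed set of points $x$ such that $\chi$ takes both values in every neighborhood of $(x,\tau)$ in $\R^N\times[0,\tau]$. If $x\notin A$, Lemma~\ref{balls}(ii) shows that $\chi$ is constant in a neighborhood of $(x,\tau)$ in $Q$. By dominated convergence, it suffices to prove that $\Lc^N(A)=0$.

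For almost every $x$ we have $c(x,\cdot)\ne0$ a.e. We show that no such $x\in A$ is a density point of $A$.

\medskip
\noindent{\it 1. Choice of a scale.} Let $0<h<\tau$ with $Lh\le1/20$, and set
\[
\varphi(s)=\int_\tau^sc(x,\sigma)\,d\sigma,\qquad r=\max_{[\tau-h,\tau]}|\varphi|\in(0,Lh].
\]
On $\bar B(x,10r)$ we have $|c-\varphi'|\le10Lr$ for a.e.\ time. Assume first that $\varphi(s_1)=-r$ for some $s_1\in[\tau-h,\tau]$. Let $s_2$ minimize $\varphi(s)-10Lrs$ over $[s_1,\tau]$. For $s\in[s_2,\tau]$ define
\begin{align*}
\rho(s)&=\varphi(s)-\varphi(s_2)-10Lr(s-s_2),\\
\tilde\rho(s)&=3r-(\varphi(s)-\varphi(s_2))-10Lr(s-s_2).
\end{align*}
Then $0\le\rho\le2r$ and $r/2\le\tilde\rho\le3r$. Moreover $\rho(\tau)\ge r-10Lr(\tau-s_1)\ge r/2$, and in particular $s_2<\tau$.

\medskip
\noindent{\it 2. A hole in $A$.} By Lemma~\ref{balls}(ii), the maximum of $u(\cdot,s)$ on $\bar B(x,\tilde\rho(s))$ is nonincreasing. Since $x\in A$, this maximum is nonnegative at some time in $(s_2,\tau]$. Hence $u(z,s_2)\ge0$ for some $z\in\bar B(x,3r)$.

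Apply the second half of Lemma~\ref{balls}(ii) to the balls $\bar B(z,\rho(s)+\kappa)$, and let $\kappa\downarrow0$. We find that $u(\cdot,s)\ge u(z,s_2)\ge0$ on $\bar B(z,\rho(s))$ for all $s\in[s_2,\tau]$. Thus $B(z,r/2)$ does not meet $A$.

If instead $\varphi$ takes the value $r$, the same argument applies to $-u$ and $-c$, with the set $\{-u>0\}$ in place of $\{u\ge0\}$. In both cases $B(x,4r)\setminus A$ contains a ball of radius $r/2$. Since $r\to0$ as $h\to0$, the point $x$ is not a density point of $A$. Lebesgue's density theorem gives $\Lc^N(A)=0$.
\end{proof}

\end{document}
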